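\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bfl}{\mathfrak l}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ts}{\tilde\sigma}

\begin{document}

\title{Traces on local cohomology and homological identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reyes, Rogalski and Zhang proved three identities for the Nakayama
automorphism $\mu_A$ of a graded skew Calabi-Yau algebra $A$: (i) a formula
for smash products, (ii) a formula for graded twists, and (iii) the equation
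$\hdet\mu_A=1$ when $A$ is Koszul. We give short proofs of all three by
evaluating one linear functional on the top local cohomology of $A$. The
first two become direct calculations. The proof of the third works for every
noetherian connected graded AS Gorenstein algebra, which is the generality
conjectured by those authors.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The Nakayama automorphism first arose for Frobenius algebras, where it
measures how far the Frobenius form is from being symmetric. Its homological
counterpart measures how far a skew Calabi-Yau algebra is from being
Calabi-Yau in the sense of Ginzburg \cite{Gi}. In the Frobenius case one
finds the automorphism by writing down a linear functional $t$ and solving
the equation $t(xa)=t(\mu(a)x)$. We show that the three homological
identities of Reyes, Rogalski and Zhang \cite{RRZ1} follow from this same
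equation, once $x$ is allowed to range over local cohomology.

We work over an arbitrary field $k$. Modules are graded left modules, and
$\Hom$, $\Ext$ and the $k$-linear dual $(-)^*$ are direct sums of their
homogeneous parts. The dual of a bimodule has the actions
$(afb)(x)=f(bxa)$. For a bimodule $M$, the bimodule ${}^\mu M^\nu$ has the
actions $a\cdot m\cdot b=\mu(a)m\nu(b)$. We put $A^e=A\otimes A^{op}$.

\begin{definition}\label{def0.1}
A graded automorphism $\mu=\mu_A$ of a graded algebra $A$ is a
\emph{Nakayama automorphism}, and $\bfl$ is the \emph{AS index}, if for
some $d$ there are bimodule isomorphisms
\begin{equation}\label{E0.1.1}\tag{E0.1.1}
\Ext^i_{A^e}(A,A^e)\cong
\begin{cases}0& i\neq d,\\ {}^1A^\mu(\bfl)& i=d.\end{cases}
\end{equation}
If in addition $A$ has a finite resolution by finitely generated projective
$A^e$-modules, then $A$ is \emph{skew Calabi-Yau} (or \emph{skew CY}).
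\end{definition}

Such a $\mu$ is unique up to inner automorphisms, and is unique if $A$ is
connected. The first identity concerns the smash product $A\#H$ with a Hopf
algebra. It involves the homological determinant $\hdet\colon H\to k$,
recalled in Section~\ref{sec1}, and the winding automorphism
$\Xi^l_{\hdet}(h)=\hdet(h_1)h_2$. (We omit the summation sign in Sweedler's
notation.)

\begin{theorem}[{\cite[Theorem 0.2]{RRZ1}}]\label{thm0.2}
Suppose that a noetherian connected graded skew CY algebra $A$ is a left
module algebra over a finite dimensional Hopf algebra $H$, and that the
action preserves degrees. Then $A\#H$ has the Nakayama automorphism
\begin{equation}\label{HI1}\tag{HI1}
\mu_{A\#H}=\mu_A\#(\mu_H\circ\Xi^l_{\hdet}).
\end{equation}
\end{theorem}

The original proof \cite[Sections 2--4]{RRZ1} develops bimodules that are
equivariant up to a power of the antipode, forms their left and right smash
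products, dualizes these, and then applies the theory of rigid dualizing
complexes. Le Meur \cite{LM} carried that method over to ungraded algebras
by means of equivariant dg bimodules, and Zhu \cite{Zhu} treated Hopf Galois
extensions. Their main theorems assume that $H$ is homologically smooth,
which in finite dimension forces $H$ to be semisimple. We need none of these
constructions. We multiply the functional $t$ by an integral of $H^*$ and
read off \eqref{HI1} from two one-line calculations. When $d=0$ this is the
classical way to make $A\#H$ a Frobenius algebra; compare \cite{Be,FMS,KT}.

For the second identity, let $\sigma$ be a graded automorphism of $A$. The
graded twist $A^{\ts}$ of \cite{Zh} is the space $A$ with the product
$a*b=\sigma^{|b|}(a)b$, where $|b|$ is the degree of $b$. For
$c\in k^\times$ put $\xi_c(a)=c^{|a|}a$.

\begin{theorem}[{\cite[Theorem 0.3]{RRZ1}}]\label{thm0.3}
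If $A$ is noetherian, connected graded and skew CY of AS index $\bfl$, then
\begin{equation}\label{HI2}\tag{HI2}
\mu_{A^{\ts}}=\mu_A\circ\sigma^{\bfl}\circ\xi_{\hdet(\sigma)}^{-1}.
\end{equation}
\end{theorem}

Mori and Smith \cite{MS} gave another proof for $m$-Koszul algebras, using
superpotentials. Our argument is closer to the original, but we keep the
functional $t$ unchanged and so never twist or dualize an equivariant
bimodule. As in \cite{RRZ1}, we prove both \eqref{HI1} and \eqref{HI2} for
multigraded generalized AS Gorenstein algebras, which need not be connected.

\begin{theorem}\label{thm0.4}
If a noetherian connected graded algebra $A$ is skew CY, or more generally
AS Gorenstein, then
\begin{equation}\label{HI3}\tag{HI3}
\hdet(\mu_A)=1.
\end{equation}
\end{theorem}

The Koszul skew CY case is \cite[Theorem 0.4]{RRZ1}, and the full statement
is \cite[Conjecture 6.4]{RRZ1}. Mori and Smith \cite{MS} proved the
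$m$-Koszul case. Serre functors were used in \cite{RRZ2} to treat those AS
Gorenstein algebras that admit a nonzero perfect complex with finite
dimensional cohomology. Le Meur \cite{LM} deduced the case of all AS regular
algebras from the work of Goodman and Kr\"ahmer \cite{GK}. To our knowledge
the general case is new. For a Frobenius algebra, \eqref{HI3} follows by
putting $x=1$ in $t(xa)=t(\mu(a)x)$. Local cohomology has no element $1$,
and we replace this step by the rotation of a tensor square. The rotation is
modelled on the paracyclic operator used in \cite{GK}.

Section~\ref{sec1} introduces the functional and relates it to
Definition~\ref{def0.1}. Sections~\ref{sec2}, \ref{sec3} and \ref{sec4}
prove the three identities, and are independent of one another. No result of
\cite{RRZ1} is used. Beyond basic homological algebra we quote only the
Larson--Sweedler theorem and, for the Gorenstein case of
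Theorem~\ref{thm0.4}, the known form of the local cohomology of such an
algebra.

\section{Local cohomology and traces}\label{sec1}

From now on \emph{$A$ is a left noetherian $\Z^w$-graded algebra which is
$\mathbb N$-graded and locally finite for the total degree}. Let $\Gamma M$
consist of the elements of $M$ killed by some $A_{\geq n}$, and call $M$
\emph{torsion} if $\Gamma M=M$. The local cohomology of $M$ is
\[
H^i_\fm(M)=H^i(\Gamma I)=\varinjlim\Ext^i_A(A/A_{\geq n},M),
\]
where $I$ is an injective resolution of $M$.

Let $\alpha$ be a graded automorphism of $A$. A homogeneous map
$f\colon M\to M$ is \emph{$\alpha$-linear} if $f(am)=\alpha(a)f(m)$. It then
lifts to an $\alpha$-linear chain map of $I$, uniquely up to homotopy, and
so acts on $H^i_\fm(M)$. In this way right multiplications make $H^i_\fm(A)$
a bimodule, and graded automorphisms act on it with
$\sigma(axb)=\sigma(a)\sigma(x)\sigma(b)$.

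If a graded algebra $\Lambda\supseteq A$ is free as a right $A$-module, then
injective $\Lambda$-modules are injective over $A$. So we may take $I$ to be
a resolution over $\Lambda$ whenever $M$ is a $\Lambda$-module. For
$\Lambda=A\#H$ and $M=A$, this defines the action of $H$ on $H^i_\fm(A)$.

\begin{definition}\label{def1.1}
Suppose that $H^i_\fm(A)=0$ for $i\neq d$, and put $X=H^d_\fm(A)$. A
functional $t\colon X\to k$ supported on $X_{-\bfl}$ is a \emph{trace}, with
index $\bfl$ and graded automorphism $\mu$, if
\begin{enumerate}
\item[(T1)] the map $A\to X^*$, $a\mapsto t(a\,\cdot\,)$, is bijective, and
\item[(T2)] $t(xa)=t(\mu(a)x)$ for all $a\in A$ and $x\in X$.
\end{enumerate}
The trace is \emph{stable} under a Hopf algebra $H$ acting on $A$ if
$t(hx)=\chi(h)t(x)$ for a character $\chi$ of $H$. The \emph{homological
determinant} is then $\hdet=\chi\circ S$, where $S$ is the antipode. For a
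graded automorphism $\sigma$ this reads $t(\sigma x)=\hdet(\sigma)^{-1}t(x)$.
\end{definition}

Given (T1), there is a unique map $\mu$ satisfying (T2), and it is a graded
algebra endomorphism because $t(xab)=t(\mu(b)xa)=t(\mu(a)\mu(b)x)$. Thus it
is enough to find $\mu$ on generators of $A$ and to note that it is
bijective. If $A$ is connected, then $\dim X_{-\bfl}=1$, so $t$ is
automatically stable.

A trace is the same as a homogeneous generator exhibiting an isomorphism
$X^*\cong{}^\mu A^1(-\bfl)$. It is the element called $\mathfrak e$ in
\cite{RRZ1}, and $\hdet$ is the homological determinant of
\cite{JoZ,KKZ,RRZ1}. The generalized AS Gorenstein algebras of
\cite[Definition 3.3]{RRZ1} have a trace by definition. (The vanishing for
$i\ne d$ is left implicit there. Sections~\ref{sec2} and \ref{sec3} treat
each $i$ separately and do not depend on it.)

Recall that a connected graded algebra is \emph{AS Gorenstein} if, on each
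side, it has finite injective dimension $d$ and $\Ext^i_A(k,A)$ is $k(\bfl)$
for $i=d$ and zero otherwise. If it is also noetherian, then $H^i_\fm(A)=0$
for $i\ne d$ and $H^d_\fm(A)^*\cong{}^\mu A^1(-\bfl)$ for some $\mu$; see
\cite[Corollary 4.14]{Ye} or \cite[Lemma 1.6]{KKZ}. Such an algebra
therefore has a trace.

When $A$ has a trace and $I$ is an injective resolution of $A$, we write
$\eta$ for the morphism $X[-d]\simeq\Gamma I\subseteq I\simeq A$ in the
derived category.

\begin{lemma}\label{lem1.2}
Let $t$ be a trace with automorphism $\mu$.
\begin{enumerate}
\item[(a)] $X\cong{}^1(A^*)^\mu(\bfl)$. Hence $X$ is an injective left
module, and each element of $\Hom_A(X,X)$ is right multiplication by a
unique element of $A$.
\item[(b)] If $N$ is torsion, then $\Ext^i_A(N,A)=0$ for $i\ne d$, and
composition with $\eta$ is a natural isomorphism
$\Hom_A(N,X)\cong\Ext^d_A(N,A)$ of right $A$-modules.
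\item[(c)] A graded automorphism $\sigma$ with $t\circ\sigma\in k^\times t$
commutes with $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $x\mapsto t(\,\cdot\,x)$ is bijective by (T1) and local
finiteness, and is a bimodule map by (T2). The rest follows from
$\Hom_A(M,A^*)=M^*$.

(b) An essential extension of a torsion module $M$ is torsion. Indeed, for a
homogeneous $y$ in the extension, $Ay\cap M$ is finitely generated and so
finite dimensional. For large $n$ the submodule $A_{\geq n}y$ then misses
$M$, and must be zero. It follows that the terms of $\Gamma I$ are
injective. Since $X$ is injective too, $\Gamma I$ is homotopy equivalent to
$X[-d]$. Now use $\Hom_A(N,I)=\Hom_A(N,\Gamma I)$.

(c) If $t\circ\sigma=ct$, then
\[
t(\sigma\mu(a)\,\sigma(x))=c\,t(\mu(a)x)=c\,t(xa)=t(\sigma(x)\sigma(a))
=t(\mu\sigma(a)\,\sigma(x)),
\]
and (T1) applies.
\end{proof}

The next statement is known from the theory of dualizing complexes
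\cite{VdB}. Here is a direct proof.

\begin{proposition}\label{pro1.3}
If $A$ has a trace, then \eqref{E0.1.1} holds with the same $d$, $\bfl$ and
$\mu$. Conversely, a skew CY algebra $A$ has a trace with automorphism
$\mu_A$ and index equal to the AS index.
\end{proposition}

\begin{proof}
Let $P$ be a projective bimodule resolution of $A$. For a module $M$, the
complex $P\otimes_AM$ is a projective resolution of $M$, so adjunction gives
\begin{equation}\label{E1.3.1}\tag{E1.3.1}
\Ext^i_A(M,A)=H^i\Hom_{A^e}(P,\Hom_k(M,A)).
\end{equation}

Since $A$ is locally finite and $\mathbb N$-graded, the map
$u\otimes v\mapsto(f\mapsto f(v)u)$ identifies $A\otimes A$ with
$\Hom_k(A^*,A)$. The outer actions correspond to the left actions on $A$ and
$A^*$, and the inner actions to the right ones. As $A^*$ is torsion,
\eqref{E1.3.1} and Lemma~\ref{lem1.2} show that
$\Ext^i_{A^e}(A,A^e)=\Ext^i_A(A^*,A)$ vanishes for $i\neq d$, and for $i=d$
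is the bimodule $\Hom_A(A^*,X)\cong{}^1A^\mu(\bfl)$.

For the converse, take $P$ bounded with finitely generated terms, and put
$Q=\Hom_{A^e}(P,A^e)$. Taking $M=A/A_{\geq n}$ in \eqref{E1.3.1} and passing
to the limit gives
\[
H^i_\fm(A)=H^i\Hom_{A^e}(P,A\otimes A^*)=H^i(A^*\otimes_AQ)
=A^*\otimes_AH^i(Q).
\]
The last step holds because the terms and the cohomology of the bounded
complex $Q$ are projective left modules. By \eqref{E0.1.1} the result is
zero for $i\neq d$ and is ${}^1(A^*)^\mu(\bfl)$ for $i=d$. Evaluation at $1$
is then a trace.
\end{proof}

\section{Proof of identity \eqref{HI1}}\label{sec2}

Let $H$ be a finite dimensional Hopf algebra. By the Larson--Sweedler
theorem \cite[Theorem 2.1.3]{Mo}, its antipode is bijective and there is an
integral $\lambda\in H^*$, meaning that
\begin{equation}\label{E2.0.1}\tag{E2.0.1}
h_1\lambda(h_2)=\lambda(h)1\qquad(h\in H),
\end{equation}
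for which the form $(g,h)\mapsto\lambda(gh)$ is nondegenerate. So $\lambda$
is a trace on $H=H^0_\fm(H)$. Its automorphism, defined by
$\lambda(hg)=\lambda(\mu_H(g)h)$, is the Nakayama automorphism $\mu_H$ that
appears in \cite{RRZ1}.

\begin{theorem}\label{thm2.1}
Let $A$ be a graded left $H$-module algebra with an $H$-stable trace $t$,
whose automorphism is $\mu_A$. Put $B=A\#H$. Then
$H^i_\fm(B)=H^i_\fm(A)\otimes H$ for all $i$, and $T=t\otimes\lambda$ is a
trace for $B$ of the same index, with automorphism
\[
\mu_A\#(\Xi^l_{\hdet}\circ\mu_H)=\mu_A\#(\mu_H\circ\Xi^l_{\hdet}).
\]
\end{theorem}

\begin{proof}
Multiplication gives bijections $A\otimes H\to B\leftarrow H\otimes A$, and
$B_{\geq n}=HA_{\geq n}$. Hence the local cohomology of a $B$-module is the
same over $B$ as over $A$. We claim that $H^i_\fm(B)=H^i_\fm(A)\otimes H$,
with the actions given by the multiplication rule of $B$:
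\begin{equation}\label{E2.1.1}\tag{E2.1.1}
(a\#g)(x\otimes h)=a\,g_1(x)\otimes g_2h,\qquad
(x\otimes h)(a\#g)=x\,h_1(a)\otimes h_2g.
\end{equation}
If $I$ is an injective resolution of the left $B$-module $A$, the first
formula makes $I\otimes H$ a resolution of $B$ by $B$-modules that are
injective over $A$. This gives the identification and the left action. In a
basis of $H$, right multiplication on $B$ by $a\#g$ is a matrix whose
entries are right multiplications on $A$. Local cohomology is additive, so
the same matrix acts on $H^i_\fm(A)\otimes H$. This is the second formula.

Write $\Xi=\Xi^l_{\hdet}$. Since $\chi$ and $\hdet$ are inverse under
convolution, $\Xi^{-1}(g)=\chi(g_1)g_2$. For $a\in A$ and $g\in H$ we get
\begin{equation}\label{E2.1.2}\tag{E2.1.2}
T(ga\,(x\otimes h))=t(g_1(ax))\lambda(g_2h)=t(ax)\,\lambda(\Xi^{-1}(g)h).
\end{equation}
Thus the map in (T1) for $T$ is the tensor product of bijections $H\to H^*$
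and $A\to X^*$, and so is bijective. Next, \eqref{E2.0.1} and
\eqref{E2.1.2} give
\begin{align*}
T((x\otimes h)a)&=t(x\,h_1(a))\lambda(h_2)=t(xa)\lambda(h)
=T\big(\mu_A(a)(x\otimes h)\big),\\
T((x\otimes h)g)&=t(x)\lambda(hg)=t(x)\lambda(\mu_H(g)h)
=T\big(\Xi\mu_H(g)(x\otimes h)\big).
\end{align*}
So (T2) holds with the bijection $\mu_A\#(\Xi\circ\mu_H)$. Finally,
applying $\hdet$ to \eqref{E2.0.1} gives $\lambda\circ\Xi=\lambda$, so $\Xi$
commutes with $\mu_H$ by Lemma~\ref{lem1.2}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
By Proposition~\ref{pro1.3}, $A$ has a trace with automorphism $\mu_A$, and
it is stable since $A$ is connected. Apply Theorem~\ref{thm2.1}, and then
apply Proposition~\ref{pro1.3} to $B$.
\end{proof}

\begin{remark}\label{rem2.2}
The other generalized AS Gorenstein conditions also pass from $A$ to $B$, as
stated in \cite[Theorem 4.1]{RRZ1}. On each side $B$ is free of finite rank
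over $A$. So it is noetherian, its torsion functor is that of $A$, and
$\Ext^i_B(B_0,-)=\Ext^i_A(A_0,-)$, which transfers the Artin--Zhang
condition $\chi$. By \eqref{E2.0.1}, $E=\mathrm{id}\otimes\lambda\colon
B\to A$ is an $A$-bimodule map. Since $\lambda$ is nondegenerate, the maps
$b\mapsto E(\,\cdot\,b)$ and $b\mapsto E(b\,\cdot\,)$ identify $B$ with the
module coinduced from $A$ on either side. Coinduction and restriction both
preserve injective resolutions, so $A$ and $B$ have the same injective
dimension.
\end{remark}

\section{Proof of identity \eqref{HI2}}\label{sec3}

Let $\sigma_1,\dots,\sigma_w$ be commuting graded automorphisms of $A$, and
write $\sigma^v=\prod_i\sigma_i^{v_i}$ for $v\in\Z^w$. The rule
$a*m=\sigma^{|m|}(a)m$ defines both the algebra $A^{\ts}$ and, for each
$A$-module $M$, an $A^{\ts}$-module $M^{\ts}$. The functor
$M\mapsto M^{\ts}$ is an isomorphism of graded module categories, whose
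inverse is the twist by the $\sigma_i^{-1}$ \cite{Zh}. For
$\delta\in(k^\times)^w$, put $\delta^v=\prod_i\delta_i^{v_i}$ and
$\xi_\delta(a)=\delta^{|a|}a$.

\begin{theorem}\label{thm3.1}
Let $t$ be a trace for $A$, with index $\bfl$ and automorphism $\mu$, which
is stable under each $\sigma_i$. Put $\delta_i=\hdet(\sigma_i)$. Then
$H^i_\fm(A^{\ts})=H^i_\fm(A)$ as graded spaces for all $i$, and $t$ is a
trace for $A^{\ts}$ with automorphism
$\mu\circ\sigma^{\bfl}\circ\xi_\delta^{-1}$.
\end{theorem}

\begin{proof}
Twisting preserves injective resolutions and commutes with $\Gamma$, so
$H^i_\fm(A^{\ts})=H^i_\fm(A)^{\ts}$ as left modules. Fix $a$ of degree $v$.
Any $\sigma^v$-linear map $f$ of degree $v$ is $A^{\ts}$-linear, since
$f(b*m)=\sigma^{v+|m|}(b)f(m)=b*f(m)$. This applies to the map
$y\mapsto y*a=\sigma^v(y)a$ on $A$ and to its lift to an injective
resolution. The actions on $X$ are therefore
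\[
a*x=\sigma^{|x|}(a)x,\qquad x*a=\sigma^v(x)a.
\]
The functional $t$ kills both unless $|x|=-\bfl-v$, so assume this equality.
Then $t(a*x)=t(\sigma^{-\bfl-v}(a)x)$, which gives (T1). Moreover
\[
t(x*a)=t(\mu(a)\sigma^v(x))=\delta^{-v}\,t(\sigma^{-v}\mu(a)\,x)
=\delta^{-v}\,t(\sigma^{\bfl}\mu(a)*x).
\]
This is (T2), since $\sigma^{\bfl}\mu=\mu\sigma^{\bfl}$ by
Lemma~\ref{lem1.2}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Take $w=1$ in Theorem~\ref{thm3.1}, and apply Proposition~\ref{pro1.3} to
$A$ and to $A^{\ts}$.
\end{proof}

\begin{remark}
Let $\alpha$ be a graded automorphism commuting with the $\sigma_i$. An
$\alpha$-linear map of degree zero remains $\alpha$-linear after twisting,
so $\alpha$ acts on $X$ in the same way for $A$ and for $A^{\ts}$. Its
homological determinant is thus unchanged, as stated in
\cite[Theorem 5.4(b)]{RRZ1}.
\end{remark}

\section{Proof of identity \eqref{HI3}}\label{sec4}

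We prove \eqref{HI3} in a form that assumes neither connectedness nor
stability. The first two steps of the proof say that $X[-d]$ is idempotent
under the derived tensor product, and that the two ways of cancelling one
factor agree. The latter is a familiar property of idempotents in monoidal
categories \cite{BD}. The third step is the rotation.

\begin{theorem}\label{thm4.1}
If $t$ is a trace with automorphism $\mu$, then $t(\mu(x))=t(x)$ for all
$x\in X$.
\end{theorem}

\begin{proof}
Let $\Lambda=A^e\rtimes\Z$, where $1\in\Z$ acts by $\mu\otimes\mu$. A
$\Lambda$-module is a bimodule with a bijection $\mu$ satisfying
$\mu(axb)=\mu(a)\mu(x)\mu(b)$. Resolving $A$ by injectives over $\Lambda$
shows that $\eta$ is defined in the derived category of $\Lambda$. Let $C$
be a projective resolution of $X$ over $\Lambda$, placed in cohomological
degrees $\leq d$, and represent $\eta$ by a $\Lambda$-linear chain map
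$\eta\colon C\to A$. The terms of $C$ are projective bimodules. Define
chain maps of bimodules
\[
p,q\colon C\otimes_AC\to C,\qquad p(x\otimes y)=\eta(x)y,\qquad
q(x\otimes y)=x\eta(y).
\]

\emph{Step 1: $q$ is a quasi-isomorphism.}
The dual of $q$ is the map $\Hom_A(A,C^*)\to\Hom_A(C,C^*)$ given by
composition with $\eta$. Up to a shift, $C^*$ is an injective resolution of
the left module $X^*$, which is free of rank one. So we must show that
composition with $\eta$ is a bijection
\[
\Ext^i_A(A,A)\longrightarrow\Ext^{d+i}_A(X,A)
\]
for every $i$. By Lemma~\ref{lem1.2}(b), both sides vanish for $i\ne0$. For
$i=0$, the right multiplication $r_a$ is sent to $r_a\eta=\eta r_a$. By
Lemma~\ref{lem1.2}(a,b), every element of $\Ext^d_A(X,A)$ has this form for
exactly one $a$.

\emph{Step 2: $p$ and $q$ are homotopic as maps of bimodule complexes.}
Both $C$ and $C\otimes_AC$ are bounded above complexes of projective
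bimodules, so $q$ is a homotopy equivalence. Thus $p\simeq fq$ for some
bimodule chain map $f\colon C\to C$. Since $\eta p=\eta q$, we get
$\eta f\simeq\eta$. By Lemma~\ref{lem1.2}(b), $f$ induces the identity on
$X$. As $C$ is a projective resolution, $f\simeq\mathrm{id}$.

\emph{Step 3: rotation.}
Let $\tau\colon C\to k$ be the composite $C^d\to X\xrightarrow{\,t\,}k$,
extended by zero to the other terms. It kills boundaries and satisfies
$\tau(xa)=\tau(\mu(a)x)$. Let $W$ be the quotient of the complex
$C\otimes_AC$ by the span of all elements $za-\mu(a)z$, for
$z\in C\otimes_AC$ and $a\in A$. For any bimodule map
$s\colon C\otimes_AC\to C$, the functional $\tau s$ factors through $W$.
Applying this to $p$, $q$ and the homotopy of Step 2, we find that
\begin{equation}\label{E4.1.1}\tag{E4.1.1}
\tau p=\tau q\quad\text{on the cycles of }W.
\end{equation}
Define a chain map
\[
\rho\colon C\otimes_AC\to W,\qquad
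\rho(x\otimes y)=(-1)^{ij}\mu(y)\otimes x\qquad(x\in C^i,\ y\in C^j).
\]
It is well defined because $\mu(y)\otimes xa=\mu(a)\mu(y)\otimes x$ in $W$.
The map $\eta$ commutes with $\mu$ and vanishes outside $C^0$, so no signs
occur in the following equations:
\begin{align*}
\tau p\rho(x\otimes y)&=\tau\big(\mu(\eta(y))\,x\big)=\tau(x\,\eta(y))
=\tau q(x\otimes y),\\
\tau q\rho(x\otimes y)&=\tau\big(\mu(y)\,\eta(x)\big)
=\tau\big(\mu(\eta(x))\,\mu(y)\big)=\tau\mu p(x\otimes y).
\end{align*}
For a cycle $z$ of $C\otimes_AC$, these equations and \eqref{E4.1.1} give
\[
\tau p(z)=\tau q(z)=\tau p\rho(z)=\tau q\rho(z)=\tau\mu p(z).
\]
By Steps 1 and 2, every element of $X=H^d(C)$ is the class of $p(z)$ for
some cycle $z$. Hence $t=t\circ\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.4}]
By Section~\ref{sec1}, $A$ has a trace $t$ whose automorphism is $\mu_A$.
Theorem~\ref{thm4.1} gives $t=t\circ\mu_A=\hdet(\mu_A)^{-1}t$.
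\end{proof}

In particular, the results of \cite[Section 7]{RRZ1} that assume
\eqref{HI3} for AS Gorenstein algebras hold without that assumption.

\end{document}
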